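\documentclass[12pt]{amsart}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\fff}{\mathfrak{(f)}}
\newcommand{\ttt}{\mathfrak{(t)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof that germs of $\mathcal C^3$ CR automorphisms of a fully non-degenerate generic submanifold of class $\mathcal C^4$ are determined by their $2$-jet. The hypothesis is the one first stated by Bertrand, Blanc-Centi and Meylan, which is weaker than that of their published theorem. We normalize a family of stationary discs so that the uniqueness clause of the implicit function theorem forces an automorphism with trivial $2$-jet to fix each of them. The centers of these discs form a generic submanifold, and this suffices to conclude.
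\end{abstract}

\title[A short proof of $2$-jet determination]{A short proof of $2$-jet determination for fully non-degenerate generic real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A biholomorphism which preserves a real submanifold of $\C^N$ is often determined by finitely many derivatives at one point. This rigidity has no counterpart for curves in the plane. Its model is the following classical result.

\begin{theo}[\cite{CM}]
Let $M\subset\C^N$ be a real analytic hypersurface, Levi non-degenerate at $p$. Two germs of biholomorphisms preserving $(M,p)$ which agree to order two at $p$ are equal.
\end{theo}

In higher codimension, finite jet determination was studied by Beloshapka \cite{Be}, Zaitsev \cite{Za} and Baouendi, Ebenfelt and Rothschild \cite{BER} for real analytic submanifolds, and by Kim and Zaitsev \cite{KZ} for $\mathcal C^\infty$ ones. Meylan \cite{Me} showed that Levi non-degeneracy does not by itself guarantee that order two is enough. In finite smoothness the main tool has been the stationary discs of Lempert \cite{Le} and Tumanov \cite{Tu1}, which Bertrand and Blanc-Centi \cite{BB} applied to hypersurfaces of class $\mathcal C^4$.

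The purpose of this paper is to give a short proof of the following statement, due to Bertrand, Blanc-Centi and Meylan \cite{BBM1}.

\begin{theo}\label{main}
Let $M\subset\C^N$ be a generic real submanifold of class $\mathcal C^4$, fully non-degenerate at $p$. Two germs at $p$ of CR automorphisms of $M$ of class $\mathcal C^3$ which have the same $2$-jet at $p$ are equal.
\end{theo}

A holomorphic map is determined by its restriction to a generic submanifold, so we also obtain

\begin{cor}
Under the same assumptions on $M$, germs of biholomorphisms preserving $(M,p)$ are determined by their $2$-jet at $p$.
\end{cor}

Full non-degeneracy is meant in the sense of \cite{BBM1}, see Definition \ref{deffully}. If $A_1,\dots,A_d$ are the matrices of the Levi form, it asks for an invertible real combination $A$ of the $A_j$, and for a vector $V$ such that $D=(A_1V,\dots,A_dV)$ has complex rank $d$. The published version \cite{BBM2} assumes more, namely that $D^*A^{-1}D$ and its real part are invertible (see also Definition 1.2 in \cite{BM1}). Theorem \ref{main} thus contains both versions.

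Later work obtains $2$-jet determination when $\re(D^*A^{-1}D)$ is invertible \cite{BM1}, when $M$ is strongly pseudoconvex and Levi generating \cite{Tu2}, and when the model quadric has a nondefective stationary lift \cite{BM3}. These results allow codimensions that Theorem \ref{main} excludes, and we do not reprove them. The proofs in \cite{BBM1,BBM2,BM1,Tu2} show that lifts of stationary discs are determined by their $1$-jet at a boundary point, and that the discs through $p$, or their boundaries, fill an open set. The filling property can fail under the hypothesis of Theorem \ref{main} (Remark \ref{remex}), and we know of no earlier complete proof under that hypothesis.

Our approach needs neither property. It rests on two observations.
\begin{enumerate}[i.]
\item An automorphism with trivial $2$-jet preserves the \emph{second} derivative at $\zeta=1$ of a disc $f$ with $f(1)=p$. We use this derivative to normalize stationary discs. The normalized discs are the unique solutions of an equation with invertible linearization, so the automorphism fixes them.
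\item The rank condition on $D$ says precisely that the centers of the model discs form a generic submanifold, and a generic submanifold is a set of uniqueness for holomorphic functions.
\end{enumerate}
The linearization is triangular and is inverted by reading off Fourier coefficients. This replaces the equations of the conormal bundle, the theory of partial indices and Maslov index \cite{Fo,Gl}, and the kernel computations of \cite{BBM1}. Besides the implicit function theorem, we use only the boundedness of the Szeg\H{o} projection on H\"older spaces and the Baouendi--Treves approximation theorem.

Several ingredients are borrowed. The idea of showing that an automorphism fixes stationary discs comes from \cite{BB}. The model disc and the practice of factoring out $1-\zeta$ are as in \cite{BBM1}, and the dilations are an instance of Pinchuk's scaling method. Stationarity is expressed through a multiplier, as in \cite{Tu1}, and through the Szeg\H{o} projection, as in \cite{BD}. Related to i., the appendix of \cite{BM1} shows that lifts are determined by their $2$-jet; that jet, however, involves third derivatives of the automorphism. Propositions \ref{bishop} and \ref{fill} are versions of standard facts on Bishop discs \cite{Bi,Bo}, which we prove in the form we need.

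Section 1 fixes the notation and the function spaces. The discs are constructed in Section 2. In Section 3 we show that they form a set of uniqueness for CR functions, and in Section 4 that an automorphism with trivial $2$-jet fixes them.

\section{Preliminaries}

Throughout, $\Delta$ is the unit disc, $\zeta=e^{i\theta}$ is the variable on $\partial\Delta$, and a dot denotes $d/d\theta$. A star denotes the conjugate transpose.

\subsection{Non-degenerate generic real submanifolds}
Let $M\subset\C^N$ be a generic submanifold of class $\mathcal C^4$ and codimension $d\geq1$. In suitable holomorphic coordinates $Z=(z,w)\in\C^n\times\C^d$ centered at $p$, it is defined by $r=0$, where
\begin{equation}\label{eqr}
r=\re w-H(z)-\psi(z,\im w),\qquad H(z)=(z^*A_1z,\dots,z^*A_dz).
\end{equation}
Here the $A_j$ are Hermitian matrices, and $\psi$ is an $\R^d$-valued $\mathcal C^4$ function with $\psi(z,y)=O(|z|^3+|z||y|+|y|^2)$; see Section 7.2 in \cite{Bo}. For $c\in\R^d$ we put $A(c)=\sum_j c_jA_j$.

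\begin{defi}[\cite{BBM1}]\label{deffully}
We call $M$ \emph{fully non-degenerate} at $0$ when
\begin{itemize}
\item[$\fff$] for some $V\in\C^n$, the vectors $A_1V,\dots,A_dV$ are linearly independent over $\C$;
\item[$\ttt$] for some $b\in\R^d$, the matrix $A=A(b)$ is invertible.
\end{itemize}
\end{defi}

We assume this from now on and fix $V$ and $b$. The $n\times d$ matrix $D$ with columns $A_jV$ then has rank $d$. We also fix an open ball $\B\subset\C^N$, centered at $0$, which contains the image of $\overline\Delta$ under the \emph{model disc}
$$f_0(\zeta)=(1-\zeta)\big(V,2H(V)\big).$$

For small $t>0$ let $\Lambda_t(z,w)=(tz,t^2w)$, $r_t=t^{-2}r\circ\Lambda_t$ and $M_t=\{r_t=0\}=\Lambda_t^{-1}(M)$. Put $r_0=\re w-H(z)$ and $M_0=\{r_0=0\}$. Taylor's formula gives $\|r_t-r_0\|_{\mathcal C^4(\overline\B)}=O(t)$. Hence $t\mapsto r_t$ is continuous from some interval $[0,t_0]$ to $\mathcal C^4(\overline\B)$. The parameter $t$ always lies in this interval.

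\subsection{Spaces of functions}
Fix $0<\alpha<1$. Let $\X$ be the Banach algebra $\mathcal C^{1,\alpha}(\partial\Delta,\C)$, and let $\X_\R$ consist of its real-valued elements. The projections $P_+$ and $P_-$ onto the Fourier modes of nonnegative and of negative index are bounded on $\X$, by Privalov's theorem. The space $\A=P_+\X$ consists of the elements of $\X$ that extend holomorphically to $\Delta$, and we identify them with their extensions. For $u\in\X$,
\begin{equation}\label{eqdiv}
u\in\A\iff(1-\zeta)u\in\A.
\end{equation}
Indeed, if $(1-\zeta)u\in\A$, the Fourier coefficients of $u$ of negative index are all equal, hence zero.

We say that a map $E(\tau,x)$ is \emph{$\mathcal C^1$ in $x$} if $E$ and its partial differential in $x$ are continuous in $(\tau,x)$. We use the implicit function theorem for such maps between real Banach spaces, with $\tau$ a continuous parameter. The following variant of the composition lemma of Hill and Taiani \cite{HT} provides the required regularity.

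\begin{lemma}\label{comp}
Let $q\in\B$ and $\varphi\in\X^N$ be such that $f=q+(1-\zeta)\varphi$ maps $\partial\Delta$ into $\B$.
\begin{enumerate}[i.]
\item For $G\in\mathcal C^2(\overline\B)$, the function $G\circ f\in\X$ depends continuously on $(G,f)$.
\item For $G\in\mathcal C^3(\overline\B)$, the function
$$G[q,\varphi]:=\frac{G\circ f-G(q)}{1-\zeta}$$
belongs to $\X$. The map $(G,q,\varphi)\mapsto G[q,\varphi]$ is $\mathcal C^1$ in $\varphi$, and hence so is $(G,q,\varphi)\mapsto G\circ f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives $\|G\circ f\|_\X\le C\|G\|_{\mathcal C^2}(1+\|f\|_\X)^2$. Continuity in $f$ is clear when $G$ is a polynomial in $Z,\overline Z$, and these polynomials are dense in $\mathcal C^2(\overline\B)$. This proves i. Next, with $f_s=f+s(1-\zeta)\chi$,
$$G[q,\varphi+\chi]-G[q,\varphi]=\int_0^1\Big(G_Z(f_s)\,\chi-\overline\zeta\,G_{\overline Z}(f_s)\,\overline\chi\Big)\,ds .$$
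Apply i. to $G_Z$ and $G_{\overline Z}$. Since $G[q,0]=0$, the formula shows that $G[q,\varphi]$ lies in $\X$ and is continuous in $(G,q,\varphi)$. It also shows that the differential in $\varphi$ is $\chi\mapsto G_Z(f)\chi-\overline\zeta G_{\overline Z}(f)\overline\chi$, which is continuous in $(G,q,\varphi)$.
\end{proof}

\subsection{Stationary discs}
A disc $f\in\A^N$ is \emph{attached} to a set which contains $f(\partial\Delta)$. Its \emph{center} is $f(0)$. We write $\partial r=(\partial_zr,\partial_wr)$ for the $d\times N$ matrix of holomorphic derivatives of $r$.

\begin{defi}[\cite{Le,Tu1}]
A disc $f$ attached to $M_t$ is \emph{stationary}, with \emph{multiplier} $c$, if $c\in\X_\R^d$ is a nowhere vanishing row vector and $\zeta\,c\,\partial r_t(f)\in\A^N$.
\end{defi}

We recall the approximation theorem of Baouendi and Treves.

\begin{theo}[\cite{BT}; Chapter 13 in \cite{Bo}]\label{BT}
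A CR function of class $\mathcal C^1$ near a point of a generic $\mathcal C^2$ submanifold is, on some neighborhood of that point in the submanifold, a uniform limit of entire functions.
\end{theo}

Let $K_t$ be the union of the sets $f(\overline\Delta)$ over all discs $f$ attached to $M_t\cap\B$.

\begin{cor}\label{ext}
Let $u$ be a CR function of class $\mathcal C^1$ near $0\in M$. For all small $t>0$, the function $u\circ\Lambda_t$ extends from $M_t\cap\B$ to a function $U$ on $K_t$ with the following properties. It is holomorphic in the interior of $K_t$, and for each disc $f$ attached to $M_t\cap\B$, the function $U\circ f$ is holomorphic on $\Delta$ and continuous on $\overline\Delta$.
\end{cor}

\begin{proof}
For small $t$, Theorem \ref{BT} gives entire functions converging to $u\circ\Lambda_t$ uniformly on $M_t\cap\B$. By the maximum principle they converge uniformly on $K_t$.
\end{proof}

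\section{Construction of stationary discs}

\subsection{Attached discs}
We first solve Bishop's equation near the model disc.

\begin{prop}\label{bishop}
There is a neighborhood $\mathcal W$ of $2H(V)$ in $\A^d$ with the following property. For every $(t,q,h)$ near $(0,0,V)$ in $[0,t_0]\times\C^N\times\A^n$, there is exactly one $g\in\mathcal W$ such that the disc
$$f_{t,q,h}=q+(1-\zeta)(h,g)$$
satisfies $r_t\circ f_{t,q,h}=r_t(q)$ on $\partial\Delta$. The map $(t,q,h)\mapsto g$ is $\mathcal C^1$ in $h$, and
\begin{equation}\label{eqg}
g=2P_+\big((1-\overline\zeta)H(h)\big)\qquad\text{when }t=0,\ q=0.
\end{equation}
\end{prop}

In particular $f_{0,0,V}=f_0$, and $f_{t,q,h}$ is attached to $M_t\cap\B$ when $q\in M_t$.

\begin{proof}
We must solve $u=0$, where $u=r_t[q,(h,g)]$. Since $(1-\zeta)u$ is real, $u=-\overline\zeta\,\overline u$. So $u=0$ is equivalent to $P_+u=0$. For $t=0$ and $q=0$,
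$$u=\tfrac12\big(g-\overline\zeta\,\overline g\big)-(1-\overline\zeta)H(h),\qquad P_+u=\tfrac12 g-P_+\big((1-\overline\zeta)H(h)\big).$$
The differential of $P_+u$ in $g$ is then half the identity of $\A^d$. By Lemma \ref{comp}, the implicit function theorem applies.
\end{proof}

\subsection{Normalized stationary discs}
By $\fff$, the map $a\mapsto A(a)V$ is injective on $\R^d$. We may therefore fix an $\R$-linear map $\ell:\C^n\to\R^d$ such that
\begin{equation}\label{eql}
\ell\big(iA^{-1}A(a)V\big)=a\qquad\text{for all }a\in\R^d.
\end{equation}

\begin{theo}\label{stat}
There is a neighborhood $\mathcal U$ of $(V,b)$ in $\A^n\times\X_\R^d$ with the following property. For every $(t,v)$ near $(0,V)$ in $[0,t_0]\times\C^n$, there is exactly one $(h,c)\in\mathcal U$ such that $f_{t,0,h}$ is stationary for $M_t$ with multiplier $c$ and
\begin{equation}\label{eqnorm}
c(1)=b,\qquad \dot c(1)=0,\qquad h(1)=v,\qquad \ell\big(\dot h(1)\big)=0.
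\end{equation}
The map $(t,v)\mapsto(h,c)$ is $\mathcal C^1$ in $v$, and $(h,c)=(v,b)$ when $t=0$.
\end{theo}

We denote this stationary disc by $f_t^v$.

\begin{proof}
For $(t,h,c)$ near $(0,V,b)$, write $f=f_{t,0,h}$ and set
$$E_t(h,c)=\left(P_-\big(\zeta c\,\partial_wr_t(f)\big),\ c(1),\ \dot c(1)\ ;\ \ P_-\Big(\frac{\zeta c\,\partial_zr_t(f)}{1-\zeta}\Big),\ h(1)\ ;\ \ \ell\big(\dot h(1)\big)\right).$$
Note that $\partial r_t$ is of class $\mathcal C^3$ and $\partial_zr_t(0)=0$. By Lemma \ref{comp} and Proposition \ref{bishop}, the map $E$ takes values in
$$(P_-\X)^d\times\R^d\times\R^d\times(P_-\X)^n\times\C^n\times\R^d$$
and is $\mathcal C^1$ in $(h,c)$. In view of \eqref{eqdiv}, the conditions of the theorem read
\begin{equation}\label{eqE}
E_t(h,c)=(0,b,0\,;\,0,v\,;\,0).
\end{equation}

For $t=0$ we have $c\,\partial_wr_0=c/2$ and $c\,\partial_zr_0=-z^*A(c)$. Since $\zeta(1-\overline\zeta)=-(1-\zeta)$,
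$$E_0(h,c)=\Big(\tfrac12P_-(\zeta c),\ c(1),\ \dot c(1)\ ;\ \ P_-\big((A(c)h)^*\big),\ h(1)\ ;\ \ \ell\big(\dot h(1)\big)\Big).$$
Thus $(v,b)$ solves \eqref{eqE} when $t=0$. By the implicit function theorem, it remains to show that the differential of $E_0$ at $(V,b)$,
$$(k,\gamma)\mapsto\Big(\tfrac12P_-(\zeta\gamma),\ \gamma(1),\ \dot\gamma(1)\ ;\ \ P_-\big((Ak+A(\gamma)V)^*\big),\ k(1)\ ;\ \ \ell\big(\dot k(1)\big)\Big),$$
is bijective on $\A^n\times\X_\R^d$. We prescribe arbitrary values for its three groups of entries and solve in order.

The real solutions of $P_-(\zeta\gamma)=\eta$, where $\eta\in(P_-\X)^d$, are
$$\gamma=2\re(\overline\zeta\eta)+a_0+a_1\sin\theta+a\,(2-\zeta-\overline\zeta),\qquad a_0,a_1,a\in\R^d.$$
The values $\gamma(1)$ and $\dot\gamma(1)$ fix $a_0$ and $a_1$. So the first group determines $\gamma$ up to the free parameter $a$.

Given $\gamma$, the second group prescribes $k(1)$ and the Fourier coefficients of $Ak$ of positive index. Since $A$ is invertible, it determines exactly one $k\in\A^n$.

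Finally, adding $a(2-\zeta-\overline\zeta)$ to $\gamma$ adds $(\zeta-1)A^{-1}A(a)V$ to $k$. Indeed, this leaves $k(1)$ unchanged and changes $Ak+A(\gamma)V$ by $(1-\overline\zeta)A(a)V$, which has no mode of positive index. By \eqref{eql}, the last entry then changes by $a$. So exactly one $a$ gives it the prescribed value.
\end{proof}

\section{Geometric properties of the discs}

\subsection{Filling an open set}
To fill an open set we use attached discs that need not be stationary.

\begin{prop}\label{fill}
There is an open ball $\Omega$ centered at $f_0(0)$ such that $\Omega\subset K_t$ for all small $t$.
\end{prop}

\begin{proof}
For $(v,v')$ near $(V,0)$ in $\C^n\times\C^n$, let $\Psi_t(v,v')\in K_t$ be the center of $f_{t,0,v+\zeta v'}$. This map is $\mathcal C^1$ in $(v,v')$, and \eqref{eqg} gives
$$\Psi_0(v,v')=\Big(v,\ 2H(v)+2H(v')-2\big(v^*A_jv'\big)_{1\le j\le d}\Big).$$
At $(V,0)$, the differential of $\Psi_0$ in $v'$ is $v'\mapsto(0,-2D^*v')$, with image $\{0\}\times\C^d$ by $\fff$. So $\Psi_0$ is a submersion there. By the implicit function theorem, $\Psi_t(v,v')=Z$ has a solution for all $(t,Z)$ near $(0,f_0(0))$.
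\end{proof}

\subsection{A set of uniqueness}

\begin{prop}\label{uniq}
Let $u$ be a CR function of class $\mathcal C^1$ near $0\in M$. Suppose that $u\circ\Lambda_t\circ f_t^v=0$ on $\partial\Delta$ for all $(t,v)$ near $(0,V)$ with $t>0$. Then $u$ vanishes near $0$.
\end{prop}

\begin{proof}
Let $\sigma_t(v)=f_t^v(0)$. This map is $\mathcal C^1$ in $v$, and $\sigma_0(v)=(v,2H(v))$. At $v=V$, the vector $\partial\sigma_0/\partial v_k$ has the $k$-th standard basis vector of $\C^n$ as its $z$-component, while $\partial\sigma_0/\partial\overline v_k=(0,2D_k)$, where $D_k$ is the $k$-th row of $D$. By $\fff$, these $2n$ vectors span $\C^N$ over $\C$.

Let $\Omega$ be given by Proposition \ref{fill}. By continuity we may fix a small $t>0$ and a $\delta>0$ such that $\Omega\subset K_t$, Corollary \ref{ext} provides an extension $U$ of $u\circ\Lambda_t$, and the following hold whenever $|v-V|<\delta$ and $|q|<\delta$:
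\begin{enumerate}[i.]
\item $u\circ\Lambda_t\circ f_t^v=0$ on $\partial\Delta$;
\item $\sigma_t(v)\in\Omega$, and the vectors $\partial\sigma_t/\partial v_k$, $\partial\sigma_t/\partial\overline v_k$ at $v$ span $\C^N$;
\item $f_{t,q,V}(0)\in\Omega$.
\end{enumerate}
The function $U$ is holomorphic in $\Omega$. By i. and the maximum principle, $U\circ\sigma_t=0$ on $\{|v-V|<\delta\}$. Differentiating in $v$ and $\overline v$ and using ii., we see that the first derivatives of $U$ also vanish along $\sigma_t$. By induction all its derivatives do, so $U=0$ in $\Omega$.

Now let $q\in M_t$ with $|q|<\delta$. By iii., $U\circ f_{t,q,V}$ vanishes near $0\in\Delta$, hence on $\overline\Delta$. Evaluating at $\zeta=1$ gives $u(\Lambda_tq)=0$.
\end{proof}

\begin{remark}\label{remex}
The stationary discs through $0$ need not fill an open set. Consider the quadric in $\C^7$, taken from \cite{BM2,BM3}, with
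$$H(z)=\big(|z_1|^2,\ |z_2|^2,\ 2\re(z_1\overline z_4+z_2\overline z_3)\big).$$
It satisfies $\fff$ with $V=(1,1,0,0)$, and $\ttt$ exactly when $b_3\neq0$. It is not strongly pseudoconvex. For every choice of $V$ and $b$, the upper left $2\times2$ block of $D^*A^{-1}D$ vanishes, so this matrix and its real part are singular.

Let $(1-\zeta)(h,g)$ be a stationary disc whose multiplier satisfies $c_3\neq0$ on $\partial\Delta$. Then $\zeta c_3$, $c_3\overline h_1$ and $c_3\overline h_2$ lie in $\A$. The first condition gives $c_3=\lambda|1-\beta\zeta|^2$ with $\lambda\in\R\setminus\{0\}$ and $|\beta|<1$. The other two then show that $h_1$ and $h_2$ are constant multiples of $(1-\beta\zeta)^{-1}$. Hence the disc lies in $\{|z_2|^2w_1=|z_1|^2w_2\}$, which contains no open subset of $\C^7$ or of the quadric.
\end{remark}

\section{Jet determination of CR automorphisms}

Let $F$ be a germ at $0$ of a $\mathcal C^3$ CR automorphism of $M$ with the same $2$-jet as the identity. For $Z\in M$, the differential $d_ZF$ is complex linear on $T_ZM\cap iT_ZM$. It therefore extends uniquely to a complex linear map $F'(Z)$ on $T_ZM+iT_ZM=\C^N$. The matrix $F'$ is of class $\mathcal C^2$ on $M$, and $F'(Z)=I+O(|Z|^2)$. The next lemma is the usual invariance of the conormal bundle, with the order of contact recorded.

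\begin{lemma}\label{conormal}
Near $0$, the entries of $(F')^{-1}$ are CR functions. Moreover, there is a real $d\times d$ matrix $\Gamma$, of class $\mathcal C^2$ on $M$, such that
\begin{equation}\label{eqGamma}
\partial r(Z)\,F'(Z)^{-1}=\Gamma(Z)\,\partial r(F(Z)),\qquad \Gamma(Z)=I+O(|Z|^2).
\end{equation}
\end{lemma}

\begin{proof}
A $\mathcal C^1$ function $u$ on $M$ is CR if and only if $du\wedge dZ_1\wedge\dots\wedge dZ_N=0$. Differentiating $dF_j=\sum_kF'_{jk}\,dZ_k$ gives $\sum_kdF'_{jk}\wedge dZ_k=0$. Taking the wedge product with all the $dZ_l$ but one shows that each $F'_{jk}$ is CR. By Cramer's rule, so are the entries of $(F')^{-1}$.

A row vector $\xi\in\C^N$ is a real combination of the rows of $\partial r(Z)$ if and only if $\re(\xi X)=0$ for all $X\in T_ZM$. Since $F'(Z)$ maps $T_ZM$ onto $T_{F(Z)}M$, the first identity in \eqref{eqGamma} holds with a real matrix $\Gamma(Z)$. By \eqref{eqr} we have $2\re\partial_wr=I$. So $\Gamma$ is twice the real part of the last $d$ columns of $\partial r\,(F')^{-1}$. Hence it is of class $\mathcal C^2$ and equals $I+O(|Z|^2)$.
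\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Composing one automorphism with the inverse of the other, we are reduced to showing that $F$, as above, is the identity.

Extend $F-\id$ and $\Gamma$ off $M$ as functions independent of $\re w$. Put $F_t=\Lambda_t^{-1}\circ F\circ\Lambda_t$ and $\Gamma_t=\Gamma\circ\Lambda_t$. The derivatives of $F-\id$ of order $k\le3$ are $O(|Z|^{3-k})$, so those of $F_t-\id$ on $\overline\B$ are $O(t^{-2}\,t^k\,t^{3-k})=O(t)$. Thus, as $t\to0$,
\begin{equation}\label{eqconv}
F_t\to\id\ \text{ in }\mathcal C^3(\overline\B),\qquad \Gamma_t\to I\ \text{ in }\mathcal C^2(\overline\B).
\end{equation}
Moreover, \eqref{eqGamma} holds on $M_t$ for $r_t$, $F_t$ and $\Gamma_t$, with $F_t'(Z)=\Lambda_t^{-1}F'(\Lambda_tZ)\Lambda_t$.

Let $(t,v)$ be near $(0,V)$ with $t>0$. Let $f=f_t^v=(1-\zeta)(h,g)$, with multiplier $c$. On $\partial\Delta$ define
$$\tilde f=F_t\circ f=(1-\zeta)(\tilde h,\tilde g),\qquad \tilde c=c\,\Gamma_t(f),$$
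so that $(\tilde h,\tilde g)=F_t[0,(h,g)]$. We check that $(\tilde h,\tilde c)$ has the three properties which characterize $(h,c)$ in Theorem \ref{stat}.

\smallskip
\noindent\emph{It lies in $\mathcal U$.} By Lemma \ref{comp} and \eqref{eqconv}, the functions $\tilde h,\tilde g,\tilde c$ have components in $\X$ and tend to $V,2H(V),b$ as $(t,v)\to(0,V)$. By Corollary \ref{ext}, $\tilde f$ extends holomorphically to $\Delta$, and by \eqref{eqdiv} so do $\tilde h$ and $\tilde g$. Hence $(\tilde h,\tilde c)\in\mathcal U$ and $\tilde g\in\mathcal W$ for $(t,v)$ close enough to $(0,V)$. Since $\tilde f$ is attached to $M_t$, Proposition \ref{bishop} gives $\tilde f=f_{t,0,\tilde h}$.

\smallskip
\noindent\emph{The disc $\tilde f$ is stationary with multiplier $\tilde c$.} By \eqref{eqGamma},
$$\zeta\,\tilde c\,\partial r_t(\tilde f)=\big(\zeta\,c\,\partial r_t(f)\big)\,F_t'(f)^{-1}.$$
The first factor extends holomorphically because $f$ is stationary. The second does by Lemma \ref{conormal} and Corollary \ref{ext}.

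\smallskip
\noindent\emph{It satisfies \eqref{eqnorm}.} We have $f=O(|1-\zeta|)$, $F_t(Z)-Z=O(|Z|^3)$ and $\Gamma_t(Z)-I=O(|Z|^2)$. Therefore
$$\tilde h-h=O(|1-\zeta|^2),\qquad \tilde c-c=O(|1-\zeta|^2).$$
So $(\tilde h,\tilde c)$ and $(h,c)$ have the same value and the same first derivative at $\zeta=1$.

\smallskip
The uniqueness in Theorem \ref{stat} now gives $\tilde h=h$, and so $\tilde f=f$. In other words, $(F-\id)\circ\Lambda_t\circ f_t^v=0$ on $\partial\Delta$ for all $(t,v)$ near $(0,V)$ with $t>0$. The components of $F-\id$ are CR functions, so they vanish near $0$ by Proposition \ref{uniq}.
\end{proof}

\end{document}
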